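\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fl}{\mathcal{F}l}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Odd}{\operatorname{Odd}}
\newcommand{\Lin}{\operatorname{Lin}}

\begin{document}

\title[Circumscribing bodies of constant width]{Polytopes with $n(n+1)$ facets that circumscribe\\ every body of constant width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Makeev observed in 1994 that a polytope which can be circumscribed about every body of constant width $1$ in $\R^n$ has at most $n(n+1)$ facets. The bound is attained by the regular hexagon for $n=2$ and by the rhombic dodecahedron for $n=3$. We prove that it is attained in every dimension. Our polytopes are explicit, they come in continuous families, and each is a universal cover for sets of diameter $1$. The proof arranges the facet normals in a staircase, so that the obstruction class becomes the class of a point in the real flag manifold. More generally, for $2\le k\le n$ we consider the $k$-dimensional polytopes that can be circumscribed about some shadow of every body of constant width $1$ in $\R^n$. We show that the largest possible number of facets is exactly $k(2n-k+1)$.
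\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A classical \textit{circumscription problem} asks whether a given polygon can be placed around every plane figure of constant width $1$ so that all of its sides touch the figure. P\'al \cite{Pal} showed in 1920 that the regular hexagon of width $1$ can. His proof turns the hexagon and applies the intermediate value theorem. Every set of diameter $1$ lies in a figure of constant width $1$, so the hexagon is a \textit{universal cover} for such sets. This fact is a standard starting point for the covering problem of Lebesgue and the partition problem of Borsuk; see \cite[Sect.\ 11.4]{BMP}.

The same question makes sense in $\R^n$. A polytope is \textit{circumscribed} about a convex body if it contains the body and each of its facets meets the body. We call a polytope \textit{universal} if every body of constant width $1$ has a congruent copy of it circumscribed about it. Each facet imposes a condition on the position of the copy, and it is natural to ask how many facets a universal polytope can have.

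Makeev \cite{Mak94} showed that the answer is at most $n(n+1)$. He proposed a polytope to attain the bound, namely the dual $D_n$ of the difference body of a regular simplex, suitably scaled. For $n=2$ this is P\'al's hexagon. For $n=3$ it is the rhombic dodecahedron, which was proved to be universal independently by Makeev \cite{Mak97}, by Hausel, Makai and Sz\H{u}cs \cite{HMS}, and by Kuperberg \cite{Kup}. Kuperberg also showed that the Euler class which proves this for $n=3$ vanishes for $D_n$ whenever $n\geq4$. He reports that the corresponding class vanishes even for the regular cross-polytope in $\R^4$, which has only $16$ facets. To our knowledge, no universal polytope with $n(n+1)$ facets was known in any dimension $n\ge4$.

Our purpose here is to prove that Makeev's bound is sharp in every dimension. We show that the polytope $P_n\subset\R^n$ defined by
\begin{equation}\label{e:Pn}
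\begin{aligned}
|y_i|&\le \tfrac12 &&\text{for } 2i\le n+1,\\
|y_i|+|y_j|&\le \tfrac1{\sqrt2} &&\text{for } i<j,\ \ i+j\le n+1
\end{aligned}
\end{equation}
is universal and has $n(n+1)$ facets. It belongs to a family of such polytopes with $\lfloor n^2/4\rfloor$ free angles. (We neither use nor decide Makeev's conjecture on the particular polytope $D_n$.) The same construction solves the analogous problem for $k$-dimensional shadows of $n$-dimensional bodies, for all $2\le k\le n$. There the largest number of facets is $k(2n-k+1)$.

The topological input is a known Borsuk--Ulam theorem for orthonormal frames \cite{FH,CCFH}. What is new is the choice of polytope. We ask only for symmetry under the coordinate reflections, and we use the coordinates unequally: the first is involved in $n$ orbits of facets, the second in $n-1$, and so on. The circumscription equations then have exactly the symmetry types which that theorem requires.

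We proceed as follows. Section~\ref{s:width} recalls how to translate circumscription into a problem about odd functions on the sphere. Section~\ref{s:flags} reviews the real flag manifold. In Section~\ref{s:limits} we prove the upper bound, and show by examples that having the permitted number of facets is far from sufficient. The main theorem is stated and proved in Section~\ref{s:main}. In Section~\ref{s:example} we write out the equations for $P_n$ and look at low dimensions. Section~\ref{s:concurrent} gives applications to arbitrary convex bodies and to measures, and ends with a question.

\section{Bodies of constant width and odd functions}\label{s:width}

We begin by fixing notation. General references for this material are \cite{Schneider,MMO}. {\em Throughout the paper, $2\le k\le n$.} A reader interested only in Makeev's problem may take $k=n$.

The \textit{support function} of a convex body $K\subset\R^n$ is $h_K(u)=\max_{y\in K}\ip{y}{u}$. The body has \textit{constant width} $1$ if $h_K(u)+h_K(-u)=1$ for all $u\in S^{n-1}$. Equivalently, the continuous function
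\[
f_K=h_K-\tfrac12
\]
is odd on $S^{n-1}$. Every set of diameter at most $1$ is contained in such a body.

Let $V_{n,k}$ be the Stiefel manifold of linear isometric embeddings $\rho\colon\R^k\to\R^n$. We identify $\rho$ with the orthonormal frame $(v_1,\dots,v_k)$, where $v_i=\rho e_i$. This manifold is compact, of dimension $kn-\binom{k+1}2$. The \textit{shadow} of $K$ determined by $\rho$ is the body $\rho^{\mathsf T}K\subset\R^k$. It is the orthogonal projection of $K$ onto the span of the frame, written in the coordinates of the frame, and its support function is $h_K\circ\rho$.

We say that a $k$-dimensional polytope $P\subset\R^k$ is \textit{$n$-universal} if every body of constant width $1$ in $\R^n$ has a shadow about which a congruent copy of $P$ is circumscribed. For $k=n$ this is the notion of the introduction. An orthogonal transformation of $\R^k$ can be absorbed into $\rho$, so we may replace ``congruent copy'' by ``translate''.

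For a finite set $T\subset S^{k-1}$, put
\[
P(T)=\{y\in\R^k \mid \ip yu\le\tfrac12 \text{ for all } u\in T\}.
\]
For $u\in T$, the point $u/2$ satisfies the inequality indexed by $u$ with equality and all the others strictly. Hence $P(T)$ has exactly $|T|$ facets. If $P(T)$ is bounded then $T$ spans $\R^k$, and the converse holds when $T=-T$. Taking $K$ to be a ball, we see that every $n$-universal polytope is a translate of some $P(T)$.

We say that a function $f$ on $S^{n-1}$ is \textit{linear on $\rho T$} if there is a vector $a\in\R^k$ with
\begin{equation}\label{e:linear}
f(\rho u)=\ip au\qquad\text{for all }u\in T.
\end{equation}
The following reformulation is standard. For $k=n$ it is \cite[Prop.\ 1]{Kup}, and the proof in general is the same.

\begin{lemma}\label{l:odd}
Suppose $P(T)$ is bounded. Then $P(T)$ is $n$-universal if and only if every continuous odd function $f\colon S^{n-1}\to\R$ is linear on $\rho T$ for some $\rho\in V_{n,k}$.
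\end{lemma}

\begin{proof}
The polytope $a+P(T)$ is circumscribed about $\rho^{\mathsf T}K$ exactly when $h_K(\rho u)=\frac12+\ip au$ for all $u\in T$. This is \eqref{e:linear} for $f=f_K$, so the condition is sufficient.

Conversely, suppose $P(T)$ is $n$-universal, and first let $f$ be smooth and odd. Consider the positively homogeneous function
\[
h(y)=\tfrac12|y|+\varepsilon\,|y|\,f(y/|y|),\qquad h(0)=0.
\]
At a unit vector $y$, its Hessian annihilates $y$ and equals $\frac12 I+O(\varepsilon)$ on $y^\perp$, uniformly in $y$. So $h$ is convex for small $\varepsilon>0$. It is then the support function of a body $K$ of constant width $1$ with $f_K=\varepsilon f$. Hence $f$ is linear on some $\rho T$.

A continuous odd $f$ is a uniform limit of smooth odd functions $f_m$. Choose $\rho_m$ with $f_m$ linear on $\rho_mT$, and pass to a subsequence with $\rho_m\to\rho$. The restrictions of linear functions form a closed subspace of $\R^T$, so $f$ is linear on $\rho T$.
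\end{proof}

\section{The real flag manifold}\label{s:flags}

The group $G=\{\pm1\}^k$ acts on $\R^k$ by changing the signs of the coordinates. It acts freely on $V_{n,k}$ by $\rho\mapsto\rho\sigma$, that is, by changing the signs of the frame vectors. The quotient
\[
\Fl_{n,k}=V_{n,k}/G
\]
parametrizes $k$-tuples $(L_1,\dots,L_k)$ of mutually orthogonal lines in $\R^n$. Passing to the sums $L_1\oplus\dots\oplus L_i$ identifies it with the manifold of flags of subspaces of dimensions $1,\dots,k$.

We regard each $L_i$ as a line bundle, and write
\[
x_i=w_1(L_i)\in H^1(\Fl_{n,k};\F_2)
\]
for its Stiefel--Whitney class. We refer to \cite{MS} for characteristic classes. The characters of $G$ are $\chi_A(\sigma)=\prod_{i\in A}\sigma_i$, for $A\subset[k]=\{1,\dots,k\}$. The line bundle associated with $\chi_A$ is $\bigotimes_{i\in A}L_i$, and its first Stiefel--Whitney class is $\sum_{i\in A}x_i$.

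We need one classical fact about the cohomology ring.

\begin{lemma}\label{l:staircase}
The monomial $x_1^{n-1}x_2^{n-2}\cdots x_k^{n-k}$ is nonzero in $H^*(\Fl_{n,k};\F_2)$. Consequently, so is every monomial that divides it.
\end{lemma}

\begin{proof}
For $1\le i\le k$, forgetting the last line gives a map $\Fl_{n,i}\to\Fl_{n,i-1}$, where $\Fl_{n,0}$ is a point. This is the projectivization of the bundle $(L_1\oplus\dots\oplus L_{i-1})^\perp$, of rank $n-i+1$, and $L_i$ is its tautological line bundle. By the Leray--Hirsch theorem, $H^*(\Fl_{n,i};\F_2)$ is a free module over $H^*(\Fl_{n,i-1};\F_2)$ with basis $1,x_i,\dots,x_i^{n-i}$. The claim follows by induction on $i$.
\end{proof}

{\em Remark.} This monomial is the class of a point. It corresponds to the Schubert conditions $L_i\subset\operatorname{span}(e_1,\dots,e_i)$, which have exactly one solution. Its use as an obstruction to equivariant maps goes back at least to Fadell and Husseini \cite{FH}, and Chan, Chen, Frick and Hull \cite{CCFH} give another proof of the resulting Borsuk--Ulam theorem. For other geometric applications of sign changes of frames, see Rattray \cite{Rattray} and Blagojevi\'c and Karasev \cite{BK}.

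\section{Universal polytopes and their limitations}\label{s:limits}

The upper bound is a count of parameters. For $k=n$ it is due to Makeev \cite{Mak94}. We include the proof for completeness.

\begin{proposition}\label{p:upper}
An $n$-universal polytope in $\R^k$ has at most $k(2n-k+1)$ facets.
\end{proposition}

\begin{proof}
We may assume that the polytope is $P(T)$. Choose $u_1,\dots,u_N\in T$, one on each line through the origin that meets $T$. Then $|T|\le2N$, and the $u_i$ span $\R^k$. Let $\mathcal O$ be the vector space of odd polynomials on $\R^n$ of degree at most $2N-1$.

For each $\rho\in V_{n,k}$, the evaluation map
\[
\mathcal O\longrightarrow\R^N,\qquad f\longmapsto (f(\rho u_1),\dots,f(\rho u_N))
\]
is surjective. Indeed, $u_i\ne\pm u_j$ for $i\neq j$, so there is a linear form $\ell$ for which the numbers $\ell(\rho u_i)^2$ are distinct and nonzero. The images of $\ell,\ell^3,\dots,\ell^{2N-1}$ are then independent, by Vandermonde's determinant.

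It follows that the pairs $(\rho,f)$ with $f\in\mathcal O$ linear on $\rho T$ form a smooth vector bundle over $V_{n,k}$, whose fibers have codimension $N-k$ in $\mathcal O$. By Lemma~\ref{l:odd}, its total space maps onto $\mathcal O$. Sard's theorem now gives
\[
N-k\le\dim V_{n,k}=kn-\tbinom{k+1}2,
\]
that is, $2N\le k(2n-k+1)$.
\end{proof}

Most polytopes that satisfy this bound are not universal. The two examples below, both with $k=n$, explain why the facets have to be chosen with care. They are not used later. In each we take a test function of the form $f(y)=\varphi(y_1)$ with $\varphi$ odd. Then $f(\rho u)=\varphi(\ip vu)$, where $v=\rho^{\mathsf T}e_1$ is a unit vector.

\medskip
{\bf Counterexample 1: general normals.} Let $N\ge2n$. We claim that for almost all unit vectors $u_1,\dots,u_N\in\R^n$, the polytope with normals $\pm u_1,\dots,\pm u_N$ is not universal. Thus general normals already fail at $4n$ facets.

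Let $L=\{(\ip v{u_i})_{i}\mid v\in\R^n\}\subset\R^N$. Call a subspace $Z\subset\R^N$ a \textit{flat} if it is cut out by equations of the forms $t_i=0$ and $t_i=\pm t_j$. For almost all choices of the $u_i$, we have $\dim L=n$ and
\begin{equation}\label{e:general}
\dim(L\cap Z)=\max(0,\ n+\dim Z-N)\qquad\text{for every flat }Z.
\end{equation}
To see this, fix $Z$ and choose $\dim Z$ of the coordinates to be its free variables. Each remaining index $i$ gives one equation, $t_i=0$ or $t_i=\pm t_j$ with $t_j$ free. We need the corresponding vectors $u_i$ or $u_i\mp u_j$ to have maximal rank. No translate of the unit sphere lies in a proper subspace, so this can be arranged by choosing these $u_i$ one at a time. The rank therefore drops only on a proper analytic subset of the connected manifold $(S^{n-1})^N$, and there are finitely many flats.

Let $\varphi$ range over the odd polynomials in one variable of degree at most $2N-1$. If the polytope is universal, then for each $\varphi$ there is a unit vector $v$ such that $t=(\ip v{u_i})_i$ satisfies $(\varphi(t_i))_i\in L$. Group the vectors $v$ according to the smallest flat $Z$ containing $t$. For fixed $Z$, they form a manifold of dimension at most $n-1$. For each such $v$, the map $\varphi\mapsto(\varphi(t_i))_i$ has image $Z$, by interpolation. Since $0\ne t\in L\cap Z$, equation \eqref{e:general} shows that $L\cap Z$ has codimension $N-n\ge n$ in $Z$. So the pairs $(v,\varphi)$ in question form a manifold of smaller dimension than the space of all $\varphi$. Hence almost every $\varphi$ has no such $v$, which proves the claim.

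\medskip
{\bf Counterexample 2: the regular dodecahedron.} A large symmetry group is not enough either. Chakerian asked whether the regular dodecahedron of width $1$ is universal; see \cite[Sect.\ 4]{Kup}. It is not. Let $\pm u_1,\dots,\pm u_6$ be its unit normals, so that $\ip{u_i}{u_j}^2=\frac15$ for $i\ne j$. The icosahedral invariants of degrees $2$ and $4$ are multiples of $|v|^2$ and $|v|^4$. Evaluating at $v=u_1$, we get
\[
\sum_i\ip v{u_i}^2=2|v|^2,\qquad \sum_i\ip v{u_i}^4=\tfrac65|v|^4 .
\]
Taking gradients gives $\sum_i\ip v{u_i}u_i=2v$ and $\sum_i\ip v{u_i}^3u_i=\frac65|v|^2v$. Now let $\varphi(t)=t^3$, and suppose that $\ip v{u_i}^3=\ip a{u_i}$ for all $i$, with $|v|=1$. Multiplying by $u_i$ and summing gives $a=\frac35v$. So each $\ip v{u_i}^2$ is $0$ or $\frac35$. This is impossible, because these six numbers add up to $2$.

\section{Attaining the bound}\label{s:main}

We now show that Proposition~\ref{p:upper} is always sharp.

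\begin{theorem}\label{t:main}
For all $2\le k\le n$, the largest number of facets of an $n$-universal polytope in $\R^k$ is $k(2n-k+1)$. It is attained by a polytope that is symmetric in every coordinate hyperplane. In particular, the largest number of facets of a universal polytope in $\R^n$ is $n(n+1)$, and it is attained by the polytope $P_n$ of \eqref{e:Pn}.
\end{theorem}

Before giving the construction, we record the consequence for universal covers.

\begin{corollary}\label{c:cover}
Every set of diameter at most $1$ in $\R^n$ is contained in a congruent copy of $P_n$. No centrally symmetric polytope with this property that is circumscribed about a ball of diameter $1$ has more facets than $P_n$.
\end{corollary}

\begin{proof}
For the first statement, enlarge the set to a body of constant width $1$. A polytope as in the second statement is an intersection of slabs of width $1$. A body of constant width $1$ inside it must touch every facet. The polytope is therefore universal, and Proposition~\ref{p:upper} applies.
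\end{proof}

Our polytopes are indexed by graphs. Let $\Gamma$ be a graph on the vertex set $[k]$. We allow multiple edges, and at most one loop at each vertex. The \textit{degree} $d_i$ is the number of edges at $i$, \emph{with a loop counted once}. Give each edge that is not a loop an angle $\theta\in(0,\pi/2)$, in such a way that parallel edges have different angles. Let $T_\Gamma\subset S^{k-1}$ consist of
\begin{itemize}
\item the two vectors $\pm e_i$, for each loop at $i$;
\item the four vectors $\pm\cos\theta\,e_i\pm\sin\theta\,e_j$, for each edge with ends $i<j$ and angle $\theta$.
\end{itemize}
These vectors are all distinct, so
\begin{equation}\label{e:count}
|T_\Gamma|=2(d_1+\dots+d_k).
\end{equation}
If every $d_i$ is positive, then $T_\Gamma$ spans $\R^k$ and $P(T_\Gamma)$ is bounded.

\begin{theorem}\label{t:graph}
If $1\le d_i\le n+1-i$ for all $i\in[k]$, then $P(T_\Gamma)$ is $n$-universal for every choice of the angles.
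\end{theorem}

Both theorems rest on the next lemma, which applies to any set of normals with the coordinate symmetries. Let $T\subset S^{k-1}$ be a finite $G$-invariant set that spans $\R^k$. All vectors in a $G$-orbit have the same set of nonzero coordinates, which we call the \textit{support} of the orbit. For $A\subset[k]$, let $m_A$ be the number of orbits in $T$ whose support contains $A$. Write $m_i$ for $m_{\{i\}}$. Since $T$ spans, every $m_i$ is positive.

\begin{lemma}\label{l:criterion}
If the class
\[
e(T)=\prod_{i=1}^k x_i^{\,m_i-1}\prod_{\substack{A\subset[k]\\ |A|\ge3,\ |A|\text{ odd}}}\Bigl(\sum_{i\in A}x_i\Bigr)^{m_A}
\]
is nonzero in $H^*(\Fl_{n,k};\F_2)$, then $P(T)$ is $n$-universal.
\end{lemma}

\begin{proof}
Let $G$ act on the functions $\psi\colon T\to\R$ by $(\sigma\psi)(u)=\psi(\sigma u)$. An orbit with support $S$ has $2^{|S|}$ elements. The monomials $\prod_{i\in A}u_i$ with $A\subset S$ are nonzero on the orbit and transform by the distinct characters $\chi_A$. They therefore form a basis for the functions on the orbit. Such a monomial is an odd function exactly when $|A|$ is odd. Summing over the orbits, we find that the space of odd functions on $T$ is
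\[
\Odd(T)\cong\bigoplus_{|A|\text{ odd}}\chi_A^{\oplus m_A}.
\]
Since $T$ spans $\R^k$, the restrictions of linear functions form a subrepresentation $\Lin(T)\cong\chi_{\{1\}}\oplus\dots\oplus\chi_{\{k\}}$. Hence
\[
W=\Odd(T)/\Lin(T)\ \cong\ \bigoplus_{i=1}^k\chi_{\{i\}}^{\oplus(m_i-1)}\ \oplus\bigoplus_{|A|\ge3,\ |A|\text{ odd}}\chi_A^{\oplus m_A}.
\]
The associated vector bundle $E=V_{n,k}\times_GW$ over $\Fl_{n,k}$ is a sum of line bundles. By the Whitney product formula, its top Stiefel--Whitney class is $e(T)$. This class is nonzero, so every continuous section of $E$ has a zero.

Now let $f\colon S^{n-1}\to\R$ be continuous and odd. For $\rho\in V_{n,k}$, let $s(\rho)\in W$ be the class of the odd function $u\mapsto f(\rho u)$ on $T$. The map $s$ is continuous, and $s(\rho\sigma)=\sigma s(\rho)$ for all $\sigma\in G$. Thus $s$ defines a section of $E$, and so $s(\rho)=0$ for some $\rho$. This says that $f$ is linear on $\rho T$. Lemma~\ref{l:odd} completes the proof.
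\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:graph}]
The $G$-orbits in $T_\Gamma$ correspond to the edges of $\Gamma$, including the loops. The support of an orbit is the set of ends of its edge. So $m_i=d_i$, and $m_A=0$ when $|A|\ge3$. Therefore
\[
e(T_\Gamma)=x_1^{d_1-1}x_2^{d_2-1}\cdots x_k^{d_k-1}.
\]
Since $d_i-1\le n-i$, this class is nonzero by Lemma~\ref{l:staircase}. Now apply Lemma~\ref{l:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We have $2\sum_{i=1}^k(n+1-i)=k(2n-k+1)$. By Proposition~\ref{p:upper}, equation~\eqref{e:count} and Theorem~\ref{t:graph}, it is enough to find a graph on $[k]$, with at most one loop at each vertex, in which $d_i=n+1-i$ for all $i$.

Let $\Sigma_k$ be the \textit{staircase graph}, in which $i$ and $j$ are joined by a single edge when $i+j\le k+1$. We allow $i=j$ here, so there is a loop at $i$ when $2i\le k+1$. The neighbors of $i$ are $1,\dots,k+1-i$, so $i$ has degree $k+1-i$. This settles the case $k=n$. With all angles equal to $\pi/4$, the polytope $P(T_{\Sigma_n})$ is $P_n$.

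For $k<n$ we must raise every degree of $\Sigma_k$ by $r=n-k$. First add $\lfloor r/2\rfloor$ copies of the cycle through $1,2,\dots,k$. (For $k=2$ this cycle is a double edge.) If $r$ is even, we are done. If $r$ is odd, add the $\lfloor k/2\rfloor$ edges $\{1,2\},\{3,4\},\dots$, and when $k$ is odd add also a loop at $k$. The loop is allowed, because $2k>k+1$ and so $\Sigma_k$ has no loop at $k$.
\end{proof}

{\em Remark.} The graph $\Sigma_n$ has $\lfloor n^2/4\rfloor$ edges other than loops, and their angles are arbitrary. Each of the resulting polytopes has a reflection symmetry, so the circumscribed copy can always be obtained by an orientation-preserving motion.

{\em Remark.} For $k=2$ the theorem gives polygons with $4n-2$ sides. Results of this kind on plane shadows, with regular polygons, go back to Makeev, and we do not claim that case as new.

\section{The main example: The staircase polytope}\label{s:example}

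For $P_n$, the equations in the proof of Lemma~\ref{l:criterion} are short enough to write out. Let $f$ be odd, and let $(v_1,\dots,v_n)$ be an orthonormal basis. For each ordered pair $(i,j)$ with $i+j\le n+1$, put
\[
g_{ij}=\begin{cases}
f(v_i) & \text{if } i=j,\\[4pt]
\dfrac1{\sqrt2}\left(f\Bigl(\dfrac{v_i+v_j}{\sqrt2}\Bigr)+f\Bigl(\dfrac{v_i-v_j}{\sqrt2}\Bigr)\right)&\text{if } i\ne j.
\end{cases}
\]
Since $f$ is odd, for $i\neq j$ we can recover its values from these numbers:
\[
f\Bigl(\frac{v_i\pm v_j}{\sqrt2}\Bigr)=\frac{g_{ij}\pm g_{ji}}{\sqrt2}.
\]
So \eqref{e:linear} holds if and only if $g_{ij}=a_i$ for all $i$ and $j$. In other words, each row of the triangular array
\[
\begin{array}{ccccc}
g_{11}&g_{12}&\cdots&g_{1,n-1}&g_{1n}\\
g_{21}&g_{22}&\cdots&g_{2,n-1}&\\
\vdots&\vdots&&&\\
g_{n-1,1}&g_{n-1,2}&&&\\
g_{n1}&&&&
\end{array}
\]
must be constant. Replacing $v_i$ by $-v_i$ changes the sign of row $i$ and leaves every other row alone. Row $i$ imposes $n-i$ equations, and these account for the factor $x_i^{n-i}$. When $f=f_K$ and the equations hold, the circumscribed copy of $P_n$ has axes $v_1,\dots,v_n$ and center $\sum_i g_{i1}v_i$.

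\begin{example}
For $n=2$ the polygon $P_2$ is a hexagon, and there is one equation, $g_{11}=g_{12}$. The difference $g_{11}-g_{12}$ changes sign when the frame is turned through the angle $\pi$. We recover P\'al's argument.
\end{example}

\begin{example}
The polytope $P_3$ is given by
\[
|y_1|\le\tfrac12,\quad |y_2|\le\tfrac12,\quad |y_1|+|y_2|\le\tfrac1{\sqrt2},\quad |y_1|+|y_3|\le\tfrac1{\sqrt2}.
\]
It is the intersection of a regular octagonal prism with a square prism, and it has $12$ facets. Four of its six normal lines are coplanar. So it is neither the rhombic dodecahedron nor one of the deformations of that polytope found in \cite{Kup}.
\end{example}

\begin{example}
The first new dimension is $n=4$. The polytope $P_4$ is given by $|y_1|\le\frac12$, $|y_2|\le\frac12$, and
\[
|y_i|+|y_j|\le\tfrac1{\sqrt2}\qquad\text{for }(i,j)=(1,2),\ (1,3),\ (1,4),\ (2,3).
\]
It has $20$ facets. The six equations on the six-dimensional flag manifold are
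\[
g_{11}=g_{12}=g_{13}=g_{14},\qquad g_{21}=g_{22}=g_{23},\qquad g_{31}=g_{32},
\]
and their class is $x_1^3x_2^2x_3$.
\end{example}

\begin{example}
Let $n=4$ and $k=3$. The graph constructed in the proof of Theorem~\ref{t:main} has a loop at each vertex, a double edge $\{1,2\}$, and an edge $\{1,3\}$. Give the double edge the angles $\pi/6$ and $\pi/3$, and give the last edge the angle $\pi/4$. The polytope is then the intersection of a regular dodecagonal prism with a regular octagonal prism. It has $18$ facets, and it can be circumscribed about a three-dimensional shadow of every body of constant width $1$ in $\R^4$. No polyhedron with more facets has this property.
\end{example}

\section{Concurrent hyperplanes}\label{s:concurrent}

Theorem~\ref{t:main} is really a statement about odd functions, so it applies beyond bodies of constant width. Let $\mathcal A_n$ be the arrangement of the $n(n+1)/2$ hyperplanes
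\[
y_i=0\quad(2i\le n+1),\qquad\qquad y_i=\pm y_j\quad(i<j,\ i+j\le n+1).
\]
These are the hyperplanes through the origin that are parallel to the facets of $P_n$.

\begin{corollary}\label{c:concurrent}
\begin{enumerate}
\item[(i)] For every convex body $K\subset\R^n$, there is a congruent copy of $\mathcal A_n$ in which each hyperplane lies midway between the two supporting hyperplanes of $K$ parallel to it.
\item[(ii)] For every probability measure on $\R^n$ with an everywhere positive density, there is a congruent copy of $\mathcal A_n$ in which each hyperplane bisects the measure.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), let $f(u)=\frac12(h_K(u)-h_K(-u))$. For (ii), let $f(u)$ be the unique number $c$ such that the hyperplane $\ip yu=c$ bisects the measure. In each case $f$ is continuous and odd, and the hyperplane with unit normal $u$ that we want is $\ip yu=f(u)$. By Theorem~\ref{t:main} and Lemma~\ref{l:odd}, there are $\rho$ and $a$ with $f(\rho u)=\ip au=\ip{\rho a}{\rho u}$ for every facet normal $u$ of $P_n$. So $\rho a+\rho\mathcal A_n$ is the required copy.
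\end{proof}

The number of hyperplanes in (i) cannot be increased. Indeed, an arrangement of concurrent hyperplanes with this property whose normals span $\R^n$ gives a universal polytope, by applying it to bodies of constant width.

The condition of Theorem~\ref{t:graph} is not necessary when the angles are special. The rhombic dodecahedron is $P(T_\Gamma)$ for the triangle $\Gamma$ with all angles $\pi/4$. Its class $x_1x_2x_3$ vanishes, because $L_1\oplus L_2\oplus L_3$ is trivial. It is nevertheless universal, and the proof in \cite{Kup} uses symmetries that permute the coordinates. Such symmetries disappear when the angles are perturbed, which suggests the following.

\bigskip
\noindent
{\bf Question:} Suppose that $P(T_\Gamma)$ is $n$-universal for every choice of the angles. Can the vertices of $\Gamma$ be numbered so that $d_i\le n+1-i$ for all $i$?

\end{document}
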